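\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{introdefn}{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title{Artinian Duo Rings Need Not Be Self-Dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer in the negative the question whether every artinian duo ring has a Morita self-duality. In each characteristic other than two we construct a local duo ring of length nine, with radical cube zero, which has none. In characteristic zero its iterated Morita duals are pairwise non-isomorphic. We also answer in the negative the corresponding question for locally distributive rings.
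\end{abstract}

\maketitle \tableofcontents

\section{Introduction}

This paper settles the self-duality problem for artinian duo rings and for locally distributive rings. We begin with the theorem of Morita \cite{morita} and Azumaya \cite{az59} on which the problem rests (see also \cite[Sections 23, 24 and 30]{af}). Throughout, artinian means left and right artinian.

\begin{thm} \label{thm.morita}
Let $R$ and $S$ be artinian rings. Up to isomorphism, the dualities from finitely generated right $R$-modules to finitely generated left $S$-modules are the functors $\Hom_{R}(-,E)$, where $E$ is an $S$-$R$-bimodule which is a finitely generated injective cogenerator on each side, and each of the two rings is the endomorphism ring of $E$ over the other.
\end{thm}

We call such an $E$ a {\it duality bimodule}, and we call $R$ {\it self-dual} if there is one with $S=R$. A basic self-dual ring is therefore isomorphic to the endomorphism ring of its minimal injective cogenerator.

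Commutative artinian rings, artin algebras and quasi-Frobenius rings are self-dual, and so are serial rings \cite{dm, wasch}. An arbitrary artinian ring need not be, even when it is local and has a duality \cite{xuetwo}. Azumaya \cite{az83} called an artinian ring {\it exact} if it has a composition series of ideals such that every left module endomorphism of each factor is a right multiplication, and he conjectured that exact rings are self-dual. The following two classes of exact rings, which generalize the commutative and the serial ones respectively, have been studied in their own right (see \cite{cfh, habeb, xuebook}).

\begin{introdefn}
A ring is {\it duo} if each of its one-sided ideals is two-sided. An artinian ring is {\it locally distributive} if each indecomposable projective left or right module has a distributive lattice of submodules.
\end{introdefn}

\begin{question} \label{q.duo}
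Is every artinian duo ring self-dual?
\end{question}

\begin{question} \label{q.ld}
Is every locally distributive ring self-dual?
\end{question}

Xue \cite{xueduo} answered Question \ref{q.duo} affirmatively when the radical is a direct sum of ideals with simple socle. For partial results on Question \ref{q.ld} we refer to Haack \cite{haack}, Belzner \cite{belzner} and Koike \cite{koike}. Our main result, obtained in Section \ref{section.duo}, answers Question \ref{q.duo}.

\begin{thm} \label{thm.main}
Over any field of characteristic $p \neq 2$ (with $p=0$ allowed) there are local artinian algebras $R_{n}$, $n \in \mathbb{Z}$, with the following properties.
\begin{enumerate}
\item $R_{n}$ is duo. Its radical $J$ satisfies $J^{3}=0$, and $R_{n}/J$, $J/J^{2}$, $J^{2}$ have lengths $1$, $6$, $2$ on each side (Proposition \ref{prop.duo}).
\item There is a duality $R_{n+1}$-$R_{n}$-bimodule (Proposition \ref{prop.dual}).
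\item $R_{m}$ and $R_{n}$ are isomorphic rings if and only if $m-n \in p\mathbb{Z}$ (Corollary \ref{cor.distinct}).
\end{enumerate}
In particular, no $R_{n}$ is self-dual.
\end{thm}

The ideal $J^{2}$ is as small as it can be. Indeed, suppose $J^{2}$ is zero or simple in a local artinian duo ring with $J \neq 0$. Let $I$ be the preimage in $J$ of a complement of the image of the socle in $J/J^{2}$. Then $I$ is zero or has simple socle, and $J$ is the direct sum of $I$ and a semisimple ideal, so Xue's theorem applies.

In Section \ref{section.ld} we use a second construction to answer Question \ref{q.ld}.

\begin{thm} \label{thm.ld}
Over any field of characteristic other than two there is a basic locally distributive algebra $R$ which is not self-dual. For each primitive idempotent $e$, the ring $eRe$ is commutative and uniserial of length at most three.
\end{thm}

Thus Azumaya's conjecture fails within each of these two classes.

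We now indicate where the obstruction comes from. On a smooth variety, the double dual of a sheaf bimodule is its conjugate by the canonical sheaf; this is a formula of Van den Bergh \cite{vdb}. Infinitesimally, the canonical sheaf supplies a divergence for vector fields. A field of infinite transcendence degree has no forms of top degree, and in Section \ref{section.div} we give three derivations of such a field which admit no divergence. Both theorems are deduced from this fact. The relation between divergences and right module structures is due to Huebschmann \cite{hueb}, and Kr\"ahmer and Rovi \cite{kr} earlier found a Lie--Rinehart algebra with no divergence, over a non-reduced ring. In our example the obstruction is the familiar fact that the two unilateral shifts have a commutator of rank one and nonzero trace.

For the rest of the paper we fix a field $k$ of characteristic other than two and a non-square $d \in k$. No generality is lost, since a given ground field may be enlarged by adjoining an indeterminate $d$. Unadorned tensor products are over $k$, and $[a,b]$ means $ab-ba$.

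\section{Three Derivations without a Divergence} \label{section.div}

In this section we prove that a certain pair of differential equations has no solution. Let $F=k(x_{0},x_{1},x_{2},\ldots)$ and $\partial_{i}=\partial/\partial x_{i}$, and define derivations of $F$ by
\begin{equation} \label{eqn.deltas}
\delta_{1}=\sum_{i \geq 0}x_{i+1}\partial_{i}, \qquad
\delta_{2}=\sum_{i \geq 0}x_{i}\partial_{i+1}, \qquad
\delta_{3}=\partial_{0}.
\end{equation}
Since the $\partial_{i}$ commute and $\partial_{i}x_{j}$ is the Kronecker symbol, we have
\begin{equation} \label{eqn.brackets}
[\delta_{1},\delta_{3}]=0, \qquad [\delta_{1},\delta_{2}]=-x_{0}\delta_{3}, \qquad [\partial_{i},\delta_{2}]=\partial_{i+1}.
\end{equation}
A divergence obeys the rules $\dv(a\delta)=a\dv\delta+\delta(a)$ and $\dv[\delta,\delta']=\delta(\dv \delta')-\delta'(\dv\delta)$. The elements $u_{i}=\dv \delta_{i}$ would therefore solve the following system with $c=1$.

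\begin{prop} \label{prop.nodiv}
Suppose $u_{1},u_{2},u_{3} \in F$ and $c \in k$ satisfy
\begin{equation} \label{eqn.system}
\delta_{1}u_{3}=\delta_{3}u_{1}, \qquad \delta_{1}u_{2}-\delta_{2}u_{1}+x_{0}u_{3}+c=0.
\end{equation}
Then $c=0$.
\end{prop}

\begin{proof}
{\it Step 1: We pass to a ring in which antiderivatives exist.} Let $F'$ be a second copy of $F$. For $n \geq -1$, let $\cO_{n}$ be the ring of divided power series $\sum_{\alpha}a_{\alpha}z^{[\alpha]}$ in $z_{0},\ldots,z_{n}$ with coefficients in $F'$. (In characteristic zero this is the ring of power series, with $z^{[\alpha]}=z^{\alpha}/\alpha!$.) Put $\cO=\bigcup_{n}\cO_{n}$, and let $\partial_{i}$ act on $\cO$ as the $F'$-linear derivative with respect to $z_{i}$. For $n \geq 0$, the map $\partial_{n}:\cO_{n} \rightarrow \cO_{n}$ is surjective with kernel $\cO_{n-1}$.

By the Leibniz rule, the Taylor expansion $a \mapsto \sum_{\alpha}(\partial^{\alpha}a)z^{[\alpha]}$ is a ring embedding $F \rightarrow \cO$ which commutes with every $\partial_{i}$. We identify $F$ with its image, so that $x_{i} \in \cO_{i}$. The formulas (\ref{eqn.deltas}) define derivations of $\cO$ which satisfy (\ref{eqn.brackets}). We prove the proposition for solutions in $\cO$, by induction on an integer $n \geq 0$ such that $u_{1} \in \cO_{n}$.

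{\it Step 2: We show that $u_{2},u_{3} \in \cO_{n-1}$, and treat the case $n=0$.} If $m \geq 0$ and $h \in \cO_{m}$, then
\begin{equation} \label{eqn.top}
\partial_{m+1}\delta_{1}h=\partial_{m}h.
\end{equation}
It follows that $\delta_{1}h \in \cO_{n}$ implies $h \in \cO_{n-1}$. Both $\delta_{2}$ and $\delta_{3}$ preserve $\cO_{n}$. Hence the first equation in (\ref{eqn.system}) gives $u_{3} \in \cO_{n-1}$, and then the second gives $u_{2} \in \cO_{n-1}$.

If $n=0$, then $u_{2},u_{3} \in F'$ and $\delta_{2}u_{1}=0$, so that $x_{0}u_{3}+c=0$. Applying $\partial_{0}$ gives $u_{3}=0$, and hence $c=0$.

{\it Step 3: For $n \geq 1$, we reduce to the case $\partial_{n}^{2}u_{1}=0$.} Apply $\partial_{n}^{2}$ to (\ref{eqn.system}). By Step 2 and (\ref{eqn.top}), it kills $\delta_{1}u_{2}$, $\delta_{1}u_{3}$ and $x_{0}u_{3}+c$. On $\cO_{n}$ it commutes with $\delta_{2}$ and $\delta_{3}$. Thus $\kappa=\partial_{n}^{2}u_{1}$ is killed by $\delta_{2}$ and $\partial_{0}$. By the last relation in (\ref{eqn.brackets}) it is killed by every $\partial_{i}$, so $\kappa \in F'$. The triple $(x_{n}^{2},x_{n-1}^{2},0)$ solves (\ref{eqn.system}) with $c=0$. Subtracting $\kappa/2$ times this triple from $(u_{1},u_{2},u_{3})$ makes the required reduction.

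{\it Step 4: We lower $n$.} We now have $\partial_{n}u_{1} \in \cO_{n-1}$. Choose $h \in \cO_{n-1}$ with $\partial_{n-1}h=\partial_{n}u_{1}$. By (\ref{eqn.brackets}), the triple $(\delta_{1}h,\delta_{2}h,\delta_{3}h)$ solves (\ref{eqn.system}) with $c=0$. By (\ref{eqn.top}), the element $u_{1}-\delta_{1}h$ of $\cO_{n}$ is killed by $\partial_{n}$, so it lies in $\cO_{n-1}$. Subtracting this triple leaves $c$ unchanged and completes the induction.
\end{proof}

\section{A Graded Algebra and Its Dual Bimodule} \label{section.algebra}

Here we construct a nine-dimensional $F$-algebra with two commuting ring automorphisms. We lift the automorphisms to the dual bimodule and compute the commutator of the lifts.

\subsection{The Algebra $C$}
Let $C=k \oplus C_{1} \oplus C_{2}$ be the graded $k$-algebra in which $C_{1}$ has basis $e_{1},f,e_{2},e_{3},g_{1},g_{2}$, the space $C_{2}$ has basis $w_{1},w_{2}$, and the product of two elements of degree one (row times column) is given by
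\begin{equation} \label{eqn.table}
\begin{array}{c|cccccc}
 & e_{1} & f & e_{2} & e_{3} & g_{1} & g_{2} \\ \hline
e_{1} & 0 & 0 & w_{1} & w_{2} & 0 & 0 \\
f & 0 & 0 & w_{2} & dw_{1} & w_{1} & w_{2} \\
e_{2} & w_{1} & w_{2} & 0 & 0 & 0 & 0 \\
e_{3} & w_{2} & dw_{1} & 0 & 0 & 0 & 0 \\
g_{1} & 0 & 0 & 0 & 0 & w_{1} & w_{2} \\
g_{2} & 0 & 0 & 0 & 0 & w_{2} & dw_{1}
\end{array}
\end{equation}
The product is associative because $C_{3}=0$. The elements $e_{i}$ and $w_{i}$ are central.

\begin{lemma} \label{lemma.C}
Let $K$ be a field extension of $k$ in which $d$ is not a square, and put $V=K \otimes C_{1}$.
\begin{enumerate}
\item If $0 \neq v \in V$, then $vV=Vv=K \otimes C_{2}$.
\item An element of $V$ which commutes with $C_{1}$ lies in $Ke_{1}+Ke_{2}+Ke_{3}$.
\item A graded $K$-algebra automorphism of $K \otimes C$ which fixes $e_{1},e_{2},e_{3}$ is the identity.
\item $C$ has a $k$-linear anti-automorphism $\iota$ given by
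$$
\iota(e_{i})=-e_{i}, \qquad \iota(f)=g_{1}-f, \qquad \iota(g_{i})=g_{i}, \qquad \iota(w_{i})=w_{i}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Apply to (\ref{eqn.table}) a nonzero $K$-linear functional, say $w_{1} \mapsto a$, $w_{2} \mapsto b$. The resulting matrix has determinant $(da^{2}-b^{2})^{3} \neq 0$. So the functional vanishes on neither $vV$ nor $Vv$, and (1) follows.

If the coefficients of $f,g_{1},g_{2}$ in $v$ are $\beta,\gamma_{1},\gamma_{2}$, then $[v,g_{1}]=\beta w_{1}$ and $[f,v]=\gamma_{1}w_{1}+\gamma_{2}w_{2}$. This gives (2).

Let $\psi$ be an automorphism as in (3). It fixes $w_{1}=e_{1}e_{2}$ and $w_{2}=e_{1}e_{3}$. The subspace $V'=Kg_{1}+Kg_{2}$ consists of those $v \in V$ with $e_{1}v=e_{2}v=0$. Hence $\psi(V')=V'$ and $\psi(f)-f \in V'$. From $V'f=0$ we get $V'(\psi(f)-f)=0$. Left multiplication by $g_{1}$ is injective on $V'$, so $\psi(f)=f$. For $g \in V'$ we then have $f(\psi(g)-g)=0$. Left multiplication by $f$ is also injective on $V'$, so $\psi(g)=g$.

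Part (4) follows from (\ref{eqn.table}), using $g_{i}(g_{1}-f)=fg_{i}$, $(g_{1}-f)g_{i}=0$, $(g_{1}-f)^{2}=0$ and $e_{i}g_{j}=0$.
\end{proof}

\subsection{Two Automorphisms and Their Commutator}
Let $C^{*}=\Hom_{k}(C,k)$, graded in degrees $-2,-1,0$, with the bimodule structure $(a\varphi b)(x)=\varphi(bxa)$. A central element of $C$ acts in the same way on the two sides of $C^{*}$.

Let $N:C \rightarrow C$ be the linear map which sends $e_{3}$ to $w_{1}$ and all other basis elements to $0$. It is a derivation of degree one. For $\varphi \in C^{*}$ put $N\varphi=-\varphi \circ N$. Then
$$
N(a\varphi b)=N(a)\varphi b+aN(\varphi)b+a\varphi N(b).
$$
Define
$$
\Lambda=F \otimes C, \qquad M=F \otimes C^{*}, \qquad
T=\begin{pmatrix} \Lambda & M \\ 0 & \Lambda \end{pmatrix},
$$
graded with $F$ in degree zero. We regard $F$, the $e_{i}$ and the $w_{i}$ as central scalar matrices in $T$. Let the $\delta_{i}$ act on $T$ through the first tensor factor and $N$ through the second. Then
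$$
D_{1}=e_{1}\delta_{1}+x_{0}N, \qquad D_{2}=e_{2}\delta_{2}+e_{3}\delta_{3}
$$
are derivations of $T$ of degree one which preserve each matrix entry. Put
$$
\rho_{i}=1+D_{i}+\tfrac{1}{2}D_{i}^{2}.
$$
For degree reasons, a composite of three of the $D_{i}$ is zero, and $D_{i}^{r}(a)D_{i}^{s}(b)=0$ for $a,b \in T$ whenever $r+s \geq 3$. Hence $\rho_{i}$ is a ring automorphism of $T$, with inverse $1-D_{i}+\frac{1}{2}D_{i}^{2}$.

\begin{lemma} \label{lemma.curvature}
On $\Lambda$ we have $\rho_{1}\rho_{2}=\rho_{2}\rho_{1}$. On $M$ we have $\rho_{1}\rho_{2}=(1+w_{1})\rho_{2}\rho_{1}$.
\end{lemma}

\begin{proof}
We have $N(e_{2})=0$, $N(e_{3})=w_{1}$, $\delta_{2}x_{0}=0$ and $\delta_{3}x_{0}=1$. Together with (\ref{eqn.brackets}), this gives
$$
[D_{1},D_{2}]=w_{1}[\delta_{1},\delta_{2}]+w_{2}[\delta_{1},\delta_{3}]+x_{0}w_{1}\delta_{3}-e_{3}N=-e_{3}N.
$$
The operator $e_{3}N$ vanishes on $\Lambda$, since $N(C) \subset C_{2}$. For $\varphi \in C^{*}$ and $x \in C$,
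$$
(-e_{3}N\varphi)(x)=\varphi(N(xe_{3}))=\varphi(xw_{1})=(w_{1}\varphi)(x).
$$
Thus $[D_{1},D_{2}]$ is zero on $\Lambda$ and is multiplication by $w_{1}$ on $M$. Finally, $[\rho_{1},\rho_{2}]=[D_{1},D_{2}]$ and $w_{1}\rho_{2}\rho_{1}=w_{1}$ for degree reasons.
\end{proof}

\section{Skew Laurent Series Rings and Their Duals} \label{section.series}

We now make $\rho_{1}$ and $\rho_{2}$ inner. This produces the duo rings, together with the duality bimodules between them.

\subsection{Construction of the Rings $R_{c}$}
Fix $c \in k$, and let
$$
\zeta=\begin{pmatrix} 1+(c+1)w_{1} & 0 \\ 0 & 1+cw_{1} \end{pmatrix} \in T.
$$
This unit is fixed by $\rho_{1}$ and $\rho_{2}$. Conjugation by it is the identity on the diagonal entries and is multiplication by $1+w_{1}$ on $M$. So Lemma \ref{lemma.curvature} says that
\begin{equation} \label{eqn.inner}
\rho_{1}\rho_{2}(a)=\zeta\,\rho_{2}\rho_{1}(a)\,\zeta^{-1} \qquad (a \in T).
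\end{equation}
Form the skew Laurent series ring $T((y_{1};\rho_{1}))$, in which $y_{1}a=\rho_{1}(a)y_{1}$. By (\ref{eqn.inner}), the formula
$$
\sum_{m} a_{m}y_{1}^{m} \longmapsto \sum_{m} \rho_{2}(a_{m})\zeta^{-m}y_{1}^{m}
$$
defines an automorphism of this ring. Let $T_{c}$ be the skew Laurent series ring in a second variable $y_{2}$ with respect to this automorphism.

The elements of $T_{c}$ are the series $\sum a_{mn}y_{1}^{m}y_{2}^{n}$ with $a_{mn} \in T$ in which $n$ is bounded below and, for each $n$, the exponent $m$ is bounded below. From now on, {\it series} always refers to this support condition. In $T_{c}$ we have $y_{1}y_{2}=\zeta y_{2}y_{1}$, and the two diagonal idempotents commute with $y_{1}$ and $y_{2}$.

\begin{defn}
The ring $R_{c}$ is the lower right corner of $T_{c}$. It consists of the series with coefficients in $\Lambda$, multiplied according to the rules
\begin{equation} \label{eqn.relations}
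y_{i}a=\rho_{i}(a)y_{i} \quad (a \in \Lambda), \qquad y_{1}y_{2}=(1+cw_{1})y_{2}y_{1}.
\end{equation}
\end{defn}

By the choice of $\zeta$,
$$
T_{c}=\begin{pmatrix} R_{c+1} & E_{c} \\ 0 & R_{c} \end{pmatrix},
$$
where $E_{c}$ is the $R_{c+1}$-$R_{c}$-bimodule of series with coefficients in $M$.

Give $T_{c}$ the finite descending filtration whose $i$th term consists of the series with all coefficients in degrees at least $i$. Let $K$ be the commutative field $F((y_{1}))((y_{2}))$. The operators $\rho_{i}-1$ and multiplication by $\zeta-1$ raise degree, and $C$ is finite-dimensional over $k$. Therefore
\begin{equation} \label{eqn.gr}
\gr R_{c}=K \otimes C, \qquad \gr E_{c}=K \otimes C^{*}
\end{equation}
as a graded ring and a graded bimodule, respectively. The element $d$ is not a square in $F$, and by comparing leading coefficients we see that it is not a square in $K$. So Lemma \ref{lemma.C} applies to $K$.

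\subsection{Properties of the Rings $R_{c}$}

\begin{prop} \label{prop.duo}
The ring $R_{c}$ is a local artinian duo ring with residue field $K$. Its radical $J$ satisfies $J^{3}=0$ and $J^{i}/J^{i+1}=K \otimes C_{i}$, and
\begin{equation} \label{eqn.central}
[R_{c},J^{i}] \subset J^{i+1} \qquad (i \geq 0).
\end{equation}
\end{prop}

\begin{proof}
The first term of the filtration is a nilpotent ideal with quotient $K$, so it is the radical $J$. Since $C_{1}^{2}=C_{2}$, the second term is $J^{2}$. Everything except the duo property now follows from (\ref{eqn.gr}).

It remains to show that $R_{c}r=rR_{c}$ for each $r \in R_{c}$. This is clear if $r$ is a unit, and also if $r \in J^{2}$, since $J^{2}$ is central by (\ref{eqn.central}). If $r \in J \setminus J^{2}$, then $Jr=rJ=J^{2}$ by Lemma \ref{lemma.C}(1). So $R_{c}r$ and $rR_{c}$ both equal the preimage of the $K$-line in $J/J^{2}$ spanned by the class of $r$.
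\end{proof}

\begin{prop} \label{prop.dual}
The $R_{c+1}$-$R_{c}$-bimodule $E_{c}$ is a duality bimodule. On each side it is the injective hull of the simple module.
\end{prop}

\begin{proof}
By (\ref{eqn.gr}), $E_{c}$ has length nine on each side. It is faithful on each side because $K \otimes C^{*}$ is faithful over $K \otimes C$. If an element of $E_{c}$ is killed on one side by the radical, then its leading form lies in the socle of $K \otimes C^{*}$, which is the component of degree zero. Hence the left and right socles of $E_{c}$ both equal the last nonzero term of the filtration, and this is simple on each side.

Let $I$ be the injective hull of the simple right $R_{c}$-module, so that $E_{c}$ embeds in $I$. Put $I_{i}=\{x \in I : xJ^{i}=0\}$. Sending $x$ to the map $r \mapsto xr$ gives an injection
$$
I_{i+1}/I_{i} \longrightarrow \Hom_{K}(J^{i}/J^{i+1},I_{1}),
$$
which is $K$-linear by (\ref{eqn.central}). Since $I_{1} \cong K$ and $I_{3}=I$, the module $I$ has length at most nine. Thus $E_{c} \cong I$.

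The functor $\Hom_{R_{c}}(-,E_{c})$ is therefore exact. It takes the simple module to the socle of $E_{c}$, which is a simple left $R_{c+1}$-module. So $\End_{R_{c}}(E_{c})$ has length nine as a left $R_{c+1}$-module, and the injection $R_{c+1} \rightarrow \End_{R_{c}}(E_{c})$ is an isomorphism. The same arguments apply with the sides interchanged.
\end{proof}

\section{Duo Rings without Self-Duality} \label{section.duo}

To finish the proof of Theorem \ref{thm.main} we must distinguish the rings $R_{c}$. We first consider isomorphisms which induce the identity on $K$. We then use an anti-automorphism of $R_{0}$ to reduce the general case to this one.

\begin{prop} \label{prop.rigid}
If there is a ring isomorphism $\phi:R_{c} \rightarrow R_{c'}$ which induces the identity on $K$, then $c=c'$.
\end{prop}

\begin{proof}
The two rings have the same underlying filtered additive group, and we write $J$ for the radical of either one.

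{\it Step 1: We show that $\gr \phi$ is the identity.} It is a graded $K$-algebra automorphism of $K \otimes C$. By (\ref{eqn.central}), the class of a commutator $[r,s]$ in $J/J^{2}$ depends only on the classes of $r$ and $s$ in $K$. For $a \in F$ we have, in both rings,
$$
[y_{i},a] \equiv D_{i}(a)y_{i} \pmod{J^{2}}.
$$
Hence $\gr\phi$ fixes $D_{i}(a)$. Since $D_{1}(x_{0})=x_{1}e_{1}$, $D_{2}(x_{1})=x_{0}e_{2}$ and $D_{2}(x_{0})=e_{3}$, it fixes $e_{1},e_{2},e_{3}$. Now apply Lemma \ref{lemma.C}(3).

In particular, $\phi$ is the identity on $J^{2}$. Write $\phi(y_{i})=(1+v_{i})y_{i}$ in $R_{c'}$, with $v_{i} \in J$.

{\it Step 2: We show that the class of $v_{i}$ in $J/J^{2}$ lies in $Ke_{1}+Ke_{2}+Ke_{3}$.} Let $b \in C_{1}$. By Step 1, $\phi(b)=b+\eta$ with $\eta \in J^{2}$. In both rings $y_{i}by_{i}^{-1}=b+D_{i}(b)$, with $D_{i}(b) \in J^{2}$. Applying $\phi$ and using that $J^{2}$ is central, we obtain
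$$
(1+v_{i})\,b\,(1+v_{i})^{-1}+D_{i}(b)+\eta=b+D_{i}(b)+\eta.
$$
So $v_{i}$ commutes with $b$, and Lemma \ref{lemma.C}(2) applies. Since the $e_{j}$ commute and $J^{3}=0$, it follows that $v_{1}v_{2}=v_{2}v_{1}$.

{\it Step 3: We produce a solution of (\ref{eqn.system}).} For $v \in J$ put $\Delta_{i}(v)=y_{i}vy_{i}^{-1}-v$. Since $w_{1}J=0$, we have
\begin{equation} \label{eqn.Delta}
\Delta_{i}\Big(\sum a_{mn}y_{1}^{m}y_{2}^{n}\Big)=\sum D_{i}(a_{mn})y_{1}^{m}y_{2}^{n} \in J^{2}.
\end{equation}
Computing in $R_{c'}$ gives
\begin{align*}
\phi(y_{1}y_{2}) &= \big(1+v_{1}+v_{2}+v_{1}v_{2}+\Delta_{1}(v_{2})+c'w_{1}\big)\,y_{2}y_{1}, \\
\phi\big((1+cw_{1})y_{2}y_{1}\big) &= \big(1+v_{1}+v_{2}+v_{2}v_{1}+\Delta_{2}(v_{1})+cw_{1}\big)\,y_{2}y_{1}.
\end{align*}
These are equal by (\ref{eqn.relations}), so
\begin{equation} \label{eqn.coboundary}
\Delta_{1}(v_{2})-\Delta_{2}(v_{1})+(c'-c)w_{1}=0.
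\end{equation}
Let $a_{i} \in \Lambda$ be the coefficient of $y_{1}^{0}y_{2}^{0}$ in $v_{i}$. By Step 2 it is an $F$-linear combination of $e_{1},e_{2},e_{3},w_{1},w_{2}$. Let $u_{1}$ be the coefficient of $e_{1}$ in $a_{1}$, and let $u_{2}$ and $u_{3}$ be the coefficients of $e_{2}$ and $e_{3}$ in $a_{2}$. By (\ref{eqn.table}),
\begin{align*}
D_{1}(a_{2}) &= (\delta_{1}u_{2}+x_{0}u_{3})w_{1}+(\delta_{1}u_{3})w_{2}, \\
D_{2}(a_{1}) &= (\delta_{2}u_{1})w_{1}+(\delta_{3}u_{1})w_{2}.
\end{align*}
In view of (\ref{eqn.Delta}), the coefficient of $y_{1}^{0}y_{2}^{0}$ in (\ref{eqn.coboundary}) is the system (\ref{eqn.system}) with constant $c'-c$. Proposition \ref{prop.nodiv} gives $c=c'$.
\end{proof}

\begin{lemma} \label{lemma.opposite}
There is a ring anti-isomorphism $R_{c} \rightarrow R_{-c}$ which induces the identity on $K$.
\end{lemma}

\begin{proof}
Extend the anti-automorphism $\iota$ of Lemma \ref{lemma.C}(4) to $\Lambda$ by $F$-linearity. It commutes with the $\delta_{i}$ and negates the central elements $e_{i}$, and $\iota N=-N\iota$. Hence $\iota D_{i}=-D_{i}\iota$, so that $\iota\rho_{i}=\rho_{i}^{-1}\iota$. In $R_{-c}$ we therefore have
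$$
\iota(a)y_{i}=y_{i}\,\iota(\rho_{i}(a)), \qquad y_{2}y_{1}=y_{1}y_{2}(1+cw_{1}).
$$
These are the relations (\ref{eqn.relations}) with the order of multiplication reversed. So the assignment $ay_{1}^{m}y_{2}^{n} \mapsto y_{2}^{n}y_{1}^{m}\iota(a)$ reverses products of monomials. It maps each $\Lambda y_{1}^{m}y_{2}^{n}$ bijectively to itself, so it extends term by term to an anti-isomorphism of the series rings. The extension is the identity modulo the radical.
\end{proof}

\begin{cor} \label{cor.distinct}
For integers $m$ and $n$, the rings $R_{m}$ and $R_{n}$ are isomorphic if and only if $m=n$ in $k$. None of these rings is self-dual.
\end{cor}

\begin{proof}
Suppose first that $R_{c} \cong R_{0}$. By Lemma \ref{lemma.opposite}, the ring $R_{0}$ has an anti-automorphism which induces the identity on its residue field. This property is invariant under arbitrary ring isomorphisms, so $R_{c}$ has it too. Composing with the map of Lemma \ref{lemma.opposite}, we get an isomorphism $R_{c} \rightarrow R_{-c}$ which induces the identity on $K$. By Proposition \ref{prop.rigid} we have $c=-c$, and so $c=0$.

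By Proposition \ref{prop.dual}, the rings $R_{c+1}$ and $R_{c-1}$ are the endomorphism rings of the injective hulls of the simple right and left $R_{c}$-modules. They are thus determined up to isomorphism by $R_{c}$. Hence $R_{m} \cong R_{n}$ implies $R_{m-n} \cong R_{0}$, so $m=n$ in $k$. The converse holds by definition.

A local ring is basic. So if $R_{n}$ were self-dual, it would be isomorphic to $\End_{R_{n}}(E_{n})=R_{n+1}$, which we have just excluded.
\end{proof}

This completes the proof of Theorem \ref{thm.main}.

\section{A Locally Distributive Ring without Self-Duality} \label{section.ld}

We prove Theorem \ref{thm.ld} using the incidence ring of a finite diagram of truncated polynomial rings. A self-duality would give compatible choices of injective hulls over the diagram, and the monodromy of these would solve (\ref{eqn.system}).

\subsection{A Group Acting on $F[t]/(t^{3})$}
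Let $U=F[t]/(t^{3})$, graded by powers of $t$, and extend each $\delta_{i}$ to $U$ by $\delta_{i}t=0$. Consider the derivations of degree one
$$
A_{i}=t\delta_{i} \quad (i=1,2,3), \qquad A_{4}=x_{0}t^{2}\frac{\partial}{\partial t}.
$$
An operator of degree two on $U$ is determined by its values on $F$. Evaluating there gives $[A_{4},A_{3}]=x_{0}t^{2}\delta_{3}$, so by (\ref{eqn.brackets}),
\begin{equation} \label{eqn.Arelations}
[A_{1},A_{3}]=0, \qquad [A_{1},A_{2}]+[A_{4},A_{3}]=0.
\end{equation}
Write $(g,h)=ghg^{-1}h^{-1}$. If $A,B$ are $k$-linear operators on $U$ of degree one and $A',B'$ have degree two, then
\begin{equation} \label{eqn.commutator}
(1+A+A',\,1+B+B')=1+[A,B].
\end{equation}
By (\ref{eqn.Arelations}) and (\ref{eqn.commutator}), the group
$$
G=\big\langle s_{1},s_{2},s_{3},s_{4} \ \big|\ (s_{1},s_{3})=1,\ (s_{1},s_{2})(s_{4},s_{3})=1 \big\rangle
$$
acts on $U$ by ring automorphisms, with $s_{i}$ acting as $1+A_{i}+\frac{1}{2}A_{i}^{2}$. The action is trivial on $U/tU$ and on $t^{2}U$, and $s_{4}$ acts trivially on $U/t^{2}U$.

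\begin{lemma} \label{lemma.noaction}
Let $L$ be a free $U$-module of rank one. There is no semilinear action of $G$ on $L$ such that $G$ acts trivially on $t^{2}L$ and $s_{4}$ acts trivially on $tL$.
\end{lemma}

\begin{proof}
Suppose there is one, and identify $L$ with $U$. Then $s_{i}$ acts on $L$ by $a \mapsto s_{i}(a)\ell_{i}$ for some $\ell_{i} \in U$. Since the action on $t^{2}L$ is trivial, $\ell_{i} \equiv 1+u_{i}t \pmod{t^{2}}$ with $u_{i} \in F$. So $s_{i}$ acts on $L$ as $1+B_{i}$ plus an operator of degree two, where $B_{i}=A_{i}+u_{i}t$. The condition on $s_{4}$ says that $B_{4}$ vanishes on $tL$, which gives $u_{4}=-x_{0}$.

By (\ref{eqn.commutator}) and the relations of $G$, the $B_{i}$ satisfy the identities (\ref{eqn.Arelations}). On the other hand,
\begin{align*}
[B_{i},B_{j}](1) &= (\delta_{i}u_{j}-\delta_{j}u_{i})t^{2} \qquad (i,j \leq 3), \\
[B_{4},B_{3}](1) &= B_{4}(u_{3}t)+B_{3}(x_{0}t)=(1+x_{0}u_{3})t^{2}.
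\end{align*}
Thus $u_{1},u_{2},u_{3}$ solve (\ref{eqn.system}) with $c=1$, contrary to Proposition \ref{prop.nodiv}.
\end{proof}

\subsection{Construction of the Incidence Ring}
Let $Y$ be a finite simplicial complex obtained by triangulating the presentation complex of $G$, so that $\pi_{1}(Y)=G$. Let $X \supset Y$ be obtained by attaching a cone on the circle which represents $s_{4}$. Then $\pi_{1}(X)$ is the quotient of $G$ by the normal closure of $s_{4}$. Recall that a local system on a simplicial complex is the same thing as a functor, of either variance, on its poset of simplices which takes every inclusion to an isomorphism.

The action of $G$ on $U$ defines a local system of rings $\mathcal{U}$ on $Y$. Since $s_{4}$ acts trivially on $U/t^{2}U$, the quotient system with fibre $U/t^{2}U$ extends to a local system $\overline{\mathcal{U}}$ on $X$. The system of residue fields of $\overline{\mathcal{U}}$ is constant, with value $F$.

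Let $P$ be the poset of simplices of $X$, ordered by inclusion, with a largest element $\infty$ adjoined. For $i \in P$ put
$$
U_{i}=
\begin{cases}
\mathcal{U}(i) & \text{if $i$ is a simplex of $Y$}, \\
\overline{\mathcal{U}}(i) & \text{if $i$ is a simplex of $X$ not in $Y$}, \\
F & \text{if $i=\infty$}.
\end{cases}
$$
In these three cases $U_{i} \cong F[t]/(t^{n_{i}})$ with $n_{i}=3,2,1$. Since $Y$ is a subcomplex, $i \leq j$ implies $n_{i} \geq n_{j}$. Transport in the local systems, followed by reduction, gives surjective ring homomorphisms $p_{ij}:U_{i} \rightarrow U_{j}$ for $i \leq j$, with $p_{ii}=\operatorname{id}$ and $p_{jl}p_{ij}=p_{il}$.

Define $R=\bigoplus_{i \leq j}U_{j}\epsilon_{ij}$, with the product
$$
(a\epsilon_{ij})(b\epsilon_{jl})=p_{jl}(a)\,b\,\epsilon_{il}
$$
and with $(a\epsilon_{ij})(b\epsilon_{j'l})=0$ for $j \neq j'$.

\begin{lemma} \label{lemma.ld}
The ring $R$ is basic and locally distributive. The $\epsilon_{ii}$ form a complete set of primitive orthogonal idempotents, and $\epsilon_{ii}R\epsilon_{ii}=U_{i}$.
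\end{lemma}

\begin{proof}
For $i \leq j$, the component $\epsilon_{ii}R\epsilon_{jj}=U_{j}\epsilon_{ij}$ is uniserial of finite length over both $U_{i}$ and $U_{j}$, because $p_{ij}$ is surjective. As $P$ is finite, $R$ is artinian. Its quotient by the radical is a product of copies of $F$, one for each $i \in P$.

A submodule of $\epsilon_{ii}R$ or of $R\epsilon_{jj}$ is the direct sum of its intersections with these components. The lattice of submodules is therefore a sublattice of a product of chains, and so it is distributive.
\end{proof}

\subsection{The Failure of Self-Duality}
Theorem \ref{thm.ld} follows from Lemma \ref{lemma.ld} and the next result.

\begin{prop}
The ring $R$ is not self-dual.
\end{prop}

\begin{proof}
{\it Step 1: We describe the indecomposable injectives and the maps between them.} A right $R$-module $Q$ is a family of $U_{i}$-modules $Q_{i}=Q\epsilon_{ii}$, with compatible $p_{ij}$-semilinear maps $Q_{i} \rightarrow Q_{j}$ for $i \leq j$. Let $I^{j}$ be the module whose $i$th component is $U_{j}$ for $i \leq j$ and zero otherwise, with identity maps between the nonzero components. Restriction to the $j$th component gives
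$$
\Hom_{R}(Q,I^{j}) \cong \Hom_{U_{j}}(Q_{j},U_{j}).
$$
Since $U_{j}$ is self-injective, $I^{j}$ is injective. Its socle is the simple module at $j$, so $\bigoplus_{j}I^{j}$ is the minimal injective cogenerator. Moreover,
\begin{equation} \label{eqn.hom}
\Hom_{R}(I^{j},I^{i}) \cong
\begin{cases}
\Hom_{U_{i}}(U_{j},U_{i}) & \text{if $i \leq j$}, \\
0 & \text{otherwise}.
\end{cases}
\end{equation}
The morphism corresponding to $\theta:U_{j} \rightarrow U_{i}$ has component $\theta$ at every $l \leq i$, so (\ref{eqn.hom}) respects composition. The $U_{i}$-module $\Hom_{U_{i}}(U_{j},U_{i}) \cong t^{n_{i}-n_{j}}U_{i}$ is cyclic, and its generators are the injective maps.

{\it Step 2: Assuming that $R$ is self-dual, we construct injective $U_{i}$-linear maps $\theta_{ij}:U_{j} \rightarrow U_{i}$ for $i \leq j$, with $\theta_{ii}=\operatorname{id}$ and $\theta_{ij}\theta_{jl}=\theta_{il}$.} Since $R$ is basic, there is a ring isomorphism
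$$
\psi:R \longrightarrow \End_{R}\Big(\bigoplus_{j}I^{j}\Big).
$$
Any two complete sets of primitive orthogonal idempotents in an artinian ring are conjugate up to order. We may thus assume that $\psi(\epsilon_{\pi(i)\pi(i)})$ is the projection onto $I^{i}$, for some permutation $\pi$ of $P$. By (\ref{eqn.hom}), we have $i \leq j$ if and only if $\pi(i) \leq \pi(j)$.

For $i \leq j$, let $\theta_{ij}$ correspond to $\psi(\epsilon_{\pi(i)\pi(j)})$ under (\ref{eqn.hom}). These maps satisfy the required identities. The element $\epsilon_{\pi(i)\pi(j)}$ generates its component of $R$ as a left module over the corner ring at $\pi(i)$. So $\theta_{ij}$ generates $\Hom_{U_{i}}(U_{j},U_{i})$ over $U_{i}$, and it is injective by Step 1.

{\it Step 3: We derive a contradiction.} If $i \leq j$ are simplices of $Y$, then $\theta_{ij}$ is bijective, since both modules have length three. These maps define a local system $\mathcal{L}$ of free $\mathcal{U}$-modules of rank one on $Y$. Its monodromy is a semilinear action of $G$ on a free $U$-module $L$ of rank one.

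For each simplex $i$ of $X$, the module $U_{i}$ has a unique submodule of length two, and the $\theta_{ij}$ restrict to bijections between these submodules. Thus the subsystem of $\mathcal{L}$ with fibre $tL$ extends to a local system on $X$. As $s_{4}$ is trivial in $\pi_{1}(X)$, it acts trivially on $tL$.

Finally, the maps $\theta_{i\infty}$ identify $F$ with the socles of all the $U_{i}$, compatibly with the $\theta_{ij}$. So the subsystem of $\mathcal{L}$ with fibre $t^{2}L$ is constant, and $G$ acts trivially on $t^{2}L$. This contradicts Lemma \ref{lemma.noaction}.
\end{proof}

\end{document}
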